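\documentclass[technote]{IEEEtran}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{A Tangent-Line Proof of the Explicit Capacity Region for
Broadcast Z Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Xie, Griot, Vila
Casado and Wesel that describes the optimal boundary of the two-user
broadcast Z channel and attains all of it, without time sharing, by
the OR of two independent streams. For each claimed boundary point,
two tangent lines with opposite slopes add up to a supporting line of
the capacity region. The intermediate value theorem then shows that
no boundary point is missed. Apart from the Bergmans--Gallager
formula, the proof needs only one-variable calculus.
\end{abstract}

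\begin{IEEEkeywords}
broadcast Z channel, capacity region, degraded broadcast channel,
independent encoding, supporting line.
\end{IEEEkeywords}

\section{Introduction}

Cover introduced broadcast channels in \cite{Cover}, and Bergmans
\cite{Bergmans} and Gallager \cite{Gallager} determined the capacity
region in the degraded case. Their formula contains an auxiliary
random variable, which must still be optimized for each particular
channel. Xie, Griot, Vila Casado and Wesel \cite{XGVW} solved this
problem for the two-user broadcast Z channel. Their proof first
excludes most strategies by comparing two perturbations, which leads
to a logarithmic inequality in two variables. It then maximizes a
weighted sum of the rates through three cases and seven lemmas, and
finally removes time sharing by a geometric argument.

The closest earlier work is a second derivation by Xie, Courtade and
Wesel \cite{XCW}, who also treat more than two users. They extend the
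conditional entropy bound of Witsenhausen and Wyner \cite{WW} to
degraded broadcast channels and evaluate it by duality from a lower
convex envelope (see \cite{Nair} for the envelope method in general).
For the Z channel the envelope consists of a straight part and a
curved part, whose extents depend on the weight given to each user.
Optimizing the input distribution then gives a parametric form of the
boundary \cite[Theorem 4]{XCW}.

This paper proves the main theorem of \cite{XGVW} by verifying the
answer directly, as one verifies a channel capacity from the
Kuhn--Tucker conditions. We start from a claimed optimal strategy and
read off its weight, so there are no ranges of weights to distinguish.
One linear bound, valid for every input distribution, replaces both
the perturbation argument of \cite{XGVW} and the entropy bound, duality
and envelope of \cite{XCW}. No cardinality bound or separate argument
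against time sharing is needed. The contribution is this argument. The
formula for the weight comes from \cite{XGVW}, and the linear bound
(Lemma~\ref{lem:tangent}) corresponds to the straight part of the
envelope in \cite{XCW}. Here it follows from a single derivative and
the convexity of a power.

Section~\ref{sec:prelim} fixes the notation and recalls the one
theorem that we use without proof. Section~\ref{sec:main} states and
proves the main result, and Section~\ref{sec:concl} concludes.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Degraded broadcast channels}

A discrete memoryless broadcast channel $X\to Y_1,Y_2$ is
\emph{stochastically degraded} if $p(y_2|x)$ is the cascade of
$p(y_1|x)$ with some further channel. A \emph{transmission strategy}
is a joint distribution of $X$ and a finite-valued auxiliary variable
$X_2$, with $X_2\to X\to(Y_1,Y_2)$ a Markov chain. Its rate pair is
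\[
I_1=I(X;Y_1|X_2),\qquad I_2=I(X_2;Y_2).
\]

\begin{theorem}[\cite{Bergmans}, \cite{Gallager}]\label{thm:BG}
The capacity region $\mathcal C$ of a stochastically degraded
broadcast channel is the closed convex hull of the rectangles
$[0,I_1]\times[0,I_2]$, taken over all transmission strategies.
\end{theorem}

We use the terminology of \cite{XGVW}. The Pareto optimal points of
$\mathcal C$ form its \emph{optimal boundary}, and a strategy whose
rate pair lies there is \emph{optimal}. A family of strategies is
\emph{strongly sufficient} if every point of the optimal boundary is
the rate pair of a single member of the family.

\subsection{The broadcast Z channel}

Fix $0<\alpha_1<\alpha_2<1$ and put $\beta_i=1-\alpha_i$. In the
broadcast Z channel, input $1$ reaches both receivers intact, while
input $0$ reaches receiver $i$ as $0$ with probability $\beta_i$ and
as $1$ otherwise. The channel is stochastically degraded, since $Y_2$
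can be simulated from $Y_1$ by keeping each $0$ with probability
$\beta_2/\beta_1$.

Let $H$ be the binary entropy function in nats. If $\Pr(X=0)=t$, then
$I(X;Y_i)$ equals
\[
f_i(t)=H(\beta_i t)-tH(\beta_i).
\]
This function is strictly concave on $[0,1]$ and vanishes at both
ends. For $0<t\le1$,
\begin{equation}\label{eq:der}
f_i'(t)=\beta_i\ln\frac{1-\beta_i t}{\beta_i t}-H(\beta_i),
\end{equation}
and therefore
\begin{equation}\label{eq:id}
t f_i'(t)-f_i(t)=\ln(1-\beta_i t).
\end{equation}
By \eqref{eq:der}, the maximizer of $f_1$ is
\[
\mu^*=\frac{1}{\beta_1\big(e^{H(\beta_1)/\beta_1}+1\big)}\in(0,1).
\]

Given a strategy, let $T$ be the random variable $\Pr(X=0|X_2)$. Since
$I_2=I(X;Y_2)-I(X;Y_2|X_2)$, its rates are
\begin{equation}\label{eq:rates}
I_1=\E f_1(T),\qquad I_2=f_2(\E T)-\E f_2(T).
\end{equation}
We write $(\mu_1,\mu_2,\gamma)$ for the strategy with binary $X_2$,
$\Pr(X_2=0)=\mu_2$, and $T=\mu_1$ or $T=\gamma$ according as $X_2=0$
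or $X_2=1$.

\section{Optimal Transmission Strategies for the Broadcast Z Channel}
\label{sec:main}

\subsection{The optimal boundary}

The result to be proved is Theorem 2 of \cite{XGVW}.

\begin{theorem}\label{thm:main}
For $0<\alpha_1<\alpha_2<1$, consider the strategies
$(\mu_1,\mu_2,\gamma)$ with $\gamma=0$,
\begin{equation}\label{eq:mu1}
\mu^*\le\mu_1\le1,
\end{equation}
and
\begin{align}
&\big(H(\beta_1\mu_1)-\mu_1H(\beta_1)\big)\ln(1-\beta_2\mu_1)
\nonumber\\
&\quad=\Big(H(\beta_2\mu_1)-\beta_2\mu_1
\ln\frac{1-\beta_2\mu_1\mu_2}{\beta_2\mu_1\mu_2}\Big)\nonumber\\
&\qquad\ \cdot\ln(1-\beta_1\mu_1).\label{eq:mu2}
\end{align}
Each $\mu_1$ in \eqref{eq:mu1} determines exactly one
$\mu_2\in(0,1]$ through \eqref{eq:mu2}. All of these strategies are
optimal, and together they are strongly sufficient. Thus the optimal
boundary is exactly the curve traced by their rate pairs
\begin{align*}
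J_1(\mu_1)&=\mu_2H(\beta_1\mu_1)-\mu_1\mu_2H(\beta_1),\\
J_2(\mu_1)&=H(\beta_2\mu_1\mu_2)-\mu_2H(\beta_2\mu_1).
\end{align*}
\end{theorem}

Three short lemmas precede the proof. In each of them, $\mu_1$ is a
fixed number in the range \eqref{eq:mu1}, and
\[
\lambda=\frac{\ln(1-\beta_1\mu_1)}{\ln(1-\beta_2\mu_1)},\qquad
g=f_1-\lambda f_2,\qquad c=\frac{g(\mu_1)}{\mu_1}.
\]
Note that $\lambda>1$, because $\beta_1>\beta_2$. The first lemma gives
a tangent line to $g$ with slope $c$.

\begin{lemma}\label{lem:tangent}
For $0\le t\le1$ we have $g(t)\le ct$, with equality only at $t=0$
and $t=\mu_1$. Moreover, $g'(\mu_1)=c$.
\end{lemma}

\emph{Proof:} We have $g(0)=0$. For $t>0$, \eqref{eq:id} gives
\[
\frac{d}{dt}\,\frac{g(t)}{t}
=\frac{\ln(1-\beta_1t)-\lambda\ln(1-\beta_2t)}{t^2},
\]
which has the sign of $(1-\beta_1t)-(1-\beta_2t)^\lambda$. This last
function is strictly concave and vanishes at $0$ and at $\mu_1$, so it
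is positive on $(0,\mu_1)$ and negative on $(\mu_1,1]$. Hence $g(t)/t$
has its unique maximum at $\mu_1$. Its derivative is zero there, which
says that $g'(\mu_1)=c$. Q.E.D.

The second lemma shows that \eqref{eq:mu2} merely selects the point at
which $\lambda f_2$ has the opposite slope.

\begin{lemma}\label{lem:slope}
Equation \eqref{eq:mu2} is equivalent to
$\lambda f_2'(\mu_1\mu_2)=-c$. Its unique solution is given by
\begin{equation}\label{eq:closed}
\frac1{\mu_2}=\beta_2\mu_1+(1-\beta_2\mu_1)\,
e^{-f_1'(\mu_1)/(\lambda\beta_2)}.
\end{equation}
This solution lies in $(0,1]$, is continuous in $\mu_1$, and equals
$1$ at $\mu_1=\mu^*$.
\end{lemma}

The proof is a direct substitution, written out in the Appendix. When
the two tangent bounds are added, their slopes cancel and leave a bound
that holds for every strategy.

\begin{lemma}\label{lem:support}
Let $\mu_2$ solve \eqref{eq:mu2}. Every transmission strategy
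satisfies
\begin{equation}\label{eq:support}
I_1+\lambda I_2\le J_1(\mu_1)+\lambda J_2(\mu_1).
\end{equation}
Equality holds if and only if $T=\mu_1$ with probability $\mu_2$ and
$T=0$ otherwise.
\end{lemma}

\emph{Proof:} Put $p=\E T$. By \eqref{eq:rates} and
Lemma~\ref{lem:tangent},
\begin{align*}
I_1+\lambda I_2&=\E g(T)+\lambda f_2(p)\\
&\le cp+\lambda f_2(p)\\
&\le c\mu_1\mu_2+\lambda f_2(\mu_1\mu_2).
\end{align*}
The last step holds because $cp+\lambda f_2(p)$ is strictly concave in
$p$ and, by Lemma~\ref{lem:slope}, has derivative zero at
$p=\mu_1\mu_2$. The first inequality is tight exactly when
$T\in\{0,\mu_1\}$ with probability one, and the second exactly when
$p=\mu_1\mu_2$. The strategy $(\mu_1,\mu_2,0)$ meets both conditions,
so the last line equals $J_1(\mu_1)+\lambda J_2(\mu_1)$. Q.E.D.

\emph{Proof of Theorem~\ref{thm:main}:} Lemma~\ref{lem:slope} gives the
existence and uniqueness of $\mu_2$. Since half-planes are closed and
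convex, Theorem~\ref{thm:BG} and Lemma~\ref{lem:support} give
\begin{equation}\label{eq:half}
R_1+\lambda R_2\le J_1(\mu_1)+\lambda J_2(\mu_1)
\end{equation}
for all $(R_1,R_2)\in\mathcal C$ and all $\mu_1\in[\mu^*,1]$, each with
its own $\lambda>0$. Hence the achievable pair
$(J_1(\mu_1),J_2(\mu_1))$ is Pareto optimal.

Conversely, let $(R_1,R_2)$ be on the optimal boundary. At
$\mu_1=\mu^*$ we have $\mu_2=1$ and $J_2=0$, so \eqref{eq:half} gives
$R_1\le J_1(\mu^*)$. Also $J_1(1)=0\le R_1$. Since $J_1$ is continuous,
$J_1(\mu_1)=R_1$ for some $\mu_1\in[\mu^*,1]$. For this $\mu_1$,
\eqref{eq:half} reads $R_2\le J_2(\mu_1)$, and Pareto optimality forces
equality. Thus the single strategy $(\mu_1,\mu_2,0)$ achieves
$(R_1,R_2)$. Q.E.D.

The equality condition in Lemma~\ref{lem:support} also shows that there
are essentially no other optimal strategies, whatever the size of the
auxiliary alphabet.

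\begin{corollary}\label{cor:unique}
In every optimal strategy, $T=\mu_1$ with probability $\mu_2$ and $T=0$
otherwise, for some pair satisfying \eqref{eq:mu1} and \eqref{eq:mu2}.
\end{corollary}

\emph{Proof:} By Theorem~\ref{thm:main}, the rate pair of the strategy
is $(J_1(\mu_1),J_2(\mu_1))$ for some $\mu_1$. Hence \eqref{eq:support}
holds with equality. Q.E.D.

In particular, $T$ cannot take two distinct nonzero values with
positive probability. This recovers Theorem 3 of \cite{XGVW}, which is
the outcome of the perturbation argument in that paper.

As an example, take $\alpha_1=0.15$ and $\alpha_2=0.6$. Then
$\mu^*\approx0.445$, and \eqref{eq:closed} gives $\mu_2\approx0.392$ at
$\mu_1=1$. Both values agree with those reported in \cite{XGVW}.

\subsection{Independent encoding}

We recall from \cite{XGVW} the coding interpretation of $\gamma=0$. Let
$X_1$ and $X_2$ be independent bits with $\Pr(X_j=0)=\mu_j$, and let
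$X$ be their OR. Then $T=\mu_1$ when $X_2=0$ and $T=0$ when $X_2=1$, so
this is the strategy $(\mu_1,\mu_2,0)$.

Now draw the two users' codebooks independently from these
distributions. Both receivers can decode the second message at any rate
below $I_2$, since $I(X_2;Y_1)\ge I_2$. Receiver 1 can then decode its
own message at any rate below $I(X_1;Y_1|X_2)=I_1$. By
Theorem~\ref{thm:main}, this scheme approaches every point of the
optimal boundary with no time sharing.

\section{Conclusions}\label{sec:concl}

This paper derived the optimal boundary of the two-user broadcast Z
channel from two tangent lines. The first touches $f_1-\lambda f_2$ at
$\mu_1$ and passes through the origin, which accounts for $\gamma=0$.
The second touches $\lambda f_2$ with the opposite slope, which
accounts for equation \eqref{eq:mu2}. Their sum supports the capacity
region at the claimed point, and continuity in $\mu_1$ shows that these
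points fill the optimal boundary.

\section*{Appendix}

This appendix proves Lemma~\ref{lem:slope}. Divide \eqref{eq:mu2} by
$\ln(1-\beta_2\mu_1)$ and use \eqref{eq:der} to get
\[
f_1(\mu_1)=\lambda\big(f_2(\mu_1)-\mu_1f_2'(\mu_1\mu_2)\big).
\]
This is $\lambda f_2'(\mu_1\mu_2)=-c$. By Lemma~\ref{lem:tangent},
$c=f_1'(\mu_1)-\lambda f_2'(\mu_1)$, so the same equation reads
\[
-\frac{f_1'(\mu_1)}{\lambda}=f_2'(\mu_1\mu_2)-f_2'(\mu_1)
=\beta_2\ln\frac{1/\mu_2-\beta_2\mu_1}{1-\beta_2\mu_1}.
\]
Exponentiating gives \eqref{eq:closed}, whose right side is continuous
in $\mu_1$. Finally, $f_1'(\mu_1)\le0$ for $\mu_1\ge\mu^*$, with
equality at $\mu^*$. The right side of \eqref{eq:closed} is therefore
at least $1$, and it equals $1$ at $\mu^*$. Q.E.D.

\begin{thebibliography}{9}

\bibitem{Cover}
T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~18, no.~1, pp.~2--14, 1972.

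\bibitem{Bergmans}
P.~P. Bergmans, ``Random coding theorem for broadcast channels with
degraded components,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~2,
pp.~197--207, 1973.

\bibitem{Gallager}
R.~G. Gallager, ``Capacity and coding for degraded broadcast
channels,'' \emph{Probl. Peredachi Inf.}, vol.~10, no.~3, pp.~3--14,
1974.

\bibitem{XGVW}
B.~Xie, M.~Griot, A.~I. Vila Casado and R.~D. Wesel, ``Optimal
transmission strategy and explicit capacity region for broadcast Z
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008.
arXiv:0810.3226.

\bibitem{XCW}
B.~Xie, T.~A. Courtade and R.~D. Wesel, ``Optimal encoding schemes for
several classes of discrete degraded broadcast channels,''
arXiv:0811.4162.

\bibitem{WW}
H.~S. Witsenhausen and A.~D. Wyner, ``A conditional entropy bound for a
pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory},
vol.~21, no.~5, pp.~493--501, 1975.

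\bibitem{Nair}
C.~Nair, ``Upper concave envelopes and auxiliary random variables,''
\emph{Int. J. Adv. Eng. Sci. Appl. Math.}, vol.~5, no.~1, pp.~12--20,
2013.

\end{thebibliography}
\end{document}
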